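\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\con}{\wedge}
\newcommand{\dis}{\vee}
\newcommand{\imp}{\rightarrow}
\newcommand{\inc}{\sqsubseteq}
\newcommand{\dsj}{\mathrel{\#}}
\newcommand{\str}{\pitchfork}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\lgc}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\QL}{\mathbf{Q}\Lambda}
\newcommand{\alt}{\mathit{alt}}
\newcommand{\barcan}{\mathit{bf}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\IL}{\mathrm{IL}}

\begin{document}
\sloppy

\title{Dichotomies for first-order modal and superintuitionistic logics
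with two variables and one monadic predicate letter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quantified counterpart of a normal modal logic is
undecidable with two individual variables and one monadic predicate letter
whenever the logic puts no finite bound on the number of worlds accessible
from a world. Domains may be expanding or constant. Formulas of modal depth
one suffice, and for such formulas the condition is also necessary. In
particular, \lgc{QS5} is undecidable in this language, contrary to a
conjecture of Rybakov and Shkatov; so are \lgc{QS4.3}, \lgc{QGL.3}, and
\lgc{QGrz.3}. We then prove that the superintuitionistic logic of a class of
Kripke frames, with expanding domains, is decidable in the same language if,
and only if, the cones of the frames have bounded finite size. Hence the
quantified counterpart of every non-tabular superintuitionistic logic,
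including the G\"odel--Dummett logic \lgc{QLC}, is undecidable in this
language, even for positive formulas. With constant domains, the same
criterion is correct for two monadic letters, but not for one.
\end{abstract}

\section{Introduction}

Classical first-order logic \lgc{QCl} becomes decidable when its predicate
letters are required to be monadic, and also when only two individual
variables are allowed~\cite{BGG97}. In modal and intuitionistic logic, neither
restriction is enough. For monadic letters this goes back to
Kripke~\cite{Kripke62} and to Maslov, Mints, and Orevkov~\cite{MMO65}. For two
variables it is due to Gabbay and Shehtman~\cite{GSh93} and to Kontchakov,
Kurucz, and Zakharyaschev~\cite{KKZ05}.

Rybakov and Shkatov~\cite{RS19} showed that undecidability can survive both
restrictions at once, with just one monadic letter. Their theorems cover the
modal logics contained in \lgc{QGL}, \lgc{QGrz}, or \lgc{QKTB}, and the
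superintuitionistic logics contained in \lgc{QKC}. Rybakov~\cite{Ryb25a} later
obtained recursive inseparability results in this language and reached further
logics, among them infinitely many superintuitionistic logics not contained in
\lgc{QKC}. For several prominent logics, however, the best results known to us
use a larger language. For \lgc{QS5} with one monadic letter, they use three
variables~\cite{RS23b,Ryb25a}. For modal logics of linear frames, such as
\lgc{QS4.3}, they use an additional proposition letter~\cite{RS21,RS23a}. The
superintuitionistic logic \lgc{QLC} of linear frames was shown to be
undecidable with two variables in~\cite{Ryb25b}, using a binary letter and
infinitely many monadic ones. (Monadic fragments of G\"odel logics with no
bound on the number of variables are studied in~\cite{BCF07}.)

Two questions discussed in~\cite{RS19} have thus remained. The first is which
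modal logics are undecidable with two variables and one monadic letter; it is
conjectured in~\cite{RS19} that \lgc{QS5} is decidable in this language. The
second is the same question for superintuitionistic logics.

In this paper, we show that the conjecture is false and give a general
criterion in each case. In the modal case, we prove undecidability for the
logic of every class of frames of unbounded branching, and for the quantified
counterpart of every normal propositional logic, Kripke complete or not, that
contains no axiom bounding the branching. Our formulas have modal depth one,
and for formulas of this depth all the remaining logics of these two kinds are
decidable. In the superintuitionistic case, we prove undecidability for the
logic of every class of frames whose cones are unbounded in size. All the
remaining classes are known to have decidable monadic
logics~\cite{RS23b}. Both results come from one encoding of counter machines
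by two-variable statements about inclusion and disjointness of sets.

Section~\ref{sec:modal} contains this encoding and the results on modal
logics. Section~\ref{sec:int} deals with superintuitionistic logics.
Section~\ref{sec:discussion} describes what is left open.

\section{Modal logics}
\label{sec:modal}

The proofs in~\cite{RS19} simulate predicate letters by attaching special
frames to a model, and this restricts the logics to which they apply. We use
only a world and its successors, so the rest of the frame plays no role.

\subsection{Syntax and semantics}

Formulas are built from predicate letters and individual variables using the
Boolean connectives, $\Box$, and the quantifiers. There are no constants,
function symbols, or equality. The \emph{modal depth} of a formula is the
largest number of nested occurrences of $\Box$ in it. If $\vp(x)$ contains
only the variables $x$ and $y$, then $\vp(y)$ is obtained by interchanging $x$
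and $y$ throughout.

A \emph{frame} is a pair $\tup{W,R}$ with $W\neq\varnothing$ and
$R\subseteq W\times W$. We write $R(w)=\{v:wRv\}$. A \emph{model}
$\tup{W,R,D,I}$ assigns to each world $w$ a non-empty domain $D(w)$, with
$D(w)\subseteq D(v)$ whenever $wRv$, and a relation $I(w,P)$ on $D(w)$ for
each letter $P$. It has a \emph{constant domain} if all the sets $D(w)$
coincide. At a world $w$, the Boolean connectives are read classically, the
quantifiers range over $D(w)$, and $\Box$ ranges over $R(w)$. We write
$w\models\vp[\bar a]$ if $\vp$ is true at $w$ of the individuals $\bar a$ from
$D(w)$. A formula is true in a model if this holds for all $w$ and $\bar a$.

A \emph{logic} is a set of formulas that includes \lgc{QCl} and \lgc{K} and is
closed under substitution, modus ponens, generalization, and necessitation.
The least logic including a logic $L$ and a formula $\vp$ is $L\oplus\vp$. The
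least logic including a normal propositional modal logic $\Lambda$ is $\QL$.
For a class $\cC$ of frames, $\ML(\cC)$ is the logic of all models based on
frames in $\cC$, and $\ML_c(\cC)$ is the logic of those with a constant
domain. We use the formulas
\begin{align*}
\barcan &= \forall x\,\Box P(x)\imp\Box\forall x\,P(x),\\
\alt_n &= \Box p_0\dis\Box(p_0\imp p_1)\dis\dots\dis
          \Box(p_0\con\dots\con p_{n-1}\imp p_n).
\end{align*}
A frame validates $\alt_n$ if, and only if, $|R(w)|\leqslant n$ for all $w$. A
class of frames has \emph{unbounded branching} if it validates no $\alt_n$.

We need the following standard facts~\cite{HC96,GShS}. The logic \lgc{QK} is
the logic of all frames. Every logic, propositional or quantified, is the set
of formulas true in a single model, its canonical model. For $\QL\oplus\barcan$,
this model can be taken to have a constant domain.

\subsection{Inclusion and disjointness of sets}
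\label{sec:sets}

Consider the classical language with binary letters $\inc$ and $\dsj$ and some
monadic letters. A \emph{set structure} is a classical structure for this
language, with domain $A$, for which there are a set $X$ of \emph{points} and
sets $[a]\subseteq X$, for $a\in A$, such that
\[
a\inc b \iff [a]\subseteq[b],\qquad
a\dsj b \iff [a]\cap[b]=\varnothing .
\]
We call $[a]$ the \emph{extension} of $a$. Monadic letters are interpreted
arbitrarily. Put
\[
x\str y \;=\; \neg(x\inc y)\con\neg(x\dsj y).
\]
Thus $a\str b$ means that $[a]$ has points both inside and outside $[b]$. We
then say that $a$ \emph{straddles} $b$.

A \emph{machine} $M$ has two counters and a finite set $Q$ of states, among
them an initial state $q_0$ and two halting states, $q_{\mathrm{acc}}$ and
$q_{\mathrm{rej}}$. Its configurations are triples
$\tup{q,n_1,n_2}\in Q\times\nat\times\nat$. If $q$ is not halting, then $q$ and
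the answers to the tests $n_1=0$ and $n_2=0$ determine the next state and the
numbers $d_1,d_2\in\{-1,0,1\}$ to be added to the counters. A counter equal to
$0$ is never decreased. The machine \emph{accepts} if its run from
$\tup{q_0,0,0}$ reaches $q_{\mathrm{acc}}$, and \emph{rejects} if that run
reaches $q_{\mathrm{rej}}$. Such machines simulate Turing
machines~\cite{Minsky67}. Therefore, accepting and rejecting machines are
\emph{recursively inseparable}~\cite{Rogers67}: no decidable set contains all
the rejecting machines and none of the accepting ones.

We represent the possible values of a counter by a decreasing chain of sets,
called thresholds. A configuration is represented by a set, called a walker,
that straddles the current threshold of each counter. Walkers for consecutive
configurations overlap, which prevents the counters from jumping. Labels
modulo $3$ tell an increase from a decrease. A second sequence of walkers,
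which only moves forward, certifies that the labels occur along the chains in
the right order.

Let $\ell(0)=0$. For $n\geqslant1$, let $\ell(n)$ be the element of
$\{1,2,3\}$ congruent to $n$ modulo~$3$. The set of \emph{labels} is
$J=\{0,1,2,3,4\}$, where $4$ serves as an end marker. A \emph{threshold colour}
is a pair $\tup{c,j}\in\{1,2\}\times J$. A \emph{walker colour} is a triple in
$(Q\cup\{\ast\})\times J\times J$, where $\ast\notin Q$. The walker colours
$\tup{q_{\mathrm{acc}},j_1,j_2}$ and $\tup{\ast,4,4}$ are \emph{final}. Let
$\Rightarrow$ be the least relation on walker colours such that
\begin{itemize}
\item $\tup{q,\ell(n_1),\ell(n_2)}\Rightarrow\tup{q',\ell(n_1'),\ell(n_2')}$
whenever one step of $M$ turns $\tup{q,n_1,n_2}$ into $\tup{q',n_1',n_2'}$;
\item $\tup{\ast,\ell(n),\ell(n)}\Rightarrow\tup{\ast,\ell(n+1),\ell(n+1)}$ and
$\tup{\ast,\ell(n),\ell(n)}\Rightarrow\tup{\ast,4,4}$, for all $n\in\nat$.
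\end{itemize}
This relation is computable from $M$, since it suffices to consider
$n,n_1,n_2\leqslant4$.

Take a monadic letter $C_\kappa$ for each colour $\kappa$. Let $\chi_M$ be the
conjunction of the following sentences, where $\kappa,\kappa'$ range over
colours, $\tau=\tup{q,j_1,j_2}$ over walker colours, $c$ over $\{1,2\}$, and
$i,j$ over $J$:
\begin{align}
&\forall x\,\neg\bigl(C_\kappa(x)\con C_{\kappa'}(x)\bigr),
  \quad\text{for }\kappa\neq\kappa'; \label{ax:excl}\\
&\forall x\forall y\,\bigl(C_{\tup{c,i}}(x)\con C_{\tup{c,j}}(y)\imp
  x\inc y\dis y\inc x\bigr); \label{ax:lin}\\
&\forall x\forall y\,\bigl(C_{\tup{c,0}}(x)\con C_{\tup{c,j}}(y)\imp
  \neg(x\inc y)\bigr),\quad\text{for }j\neq0; \label{ax:zero}\\
&\forall x\,\bigl(C_\tau(x)\imp\exists y\,(C_{\tup{c,j_c}}(y)\con x\str y)\bigr);
  \label{ax:some}\\
&\forall x\forall y\,\bigl(C_\tau(x)\con C_{\tup{c,j}}(y)\imp
  \neg(x\str y)\bigr),\quad\text{for }j\neq j_c; \label{ax:only}\\
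&\forall x\,\bigl(C_\tau(x)\imp\exists y\,(\neg(x\dsj y)\con
  \textstyle\bigvee_{\tau\Rightarrow\tau'}C_{\tau'}(y))\bigr),
  \quad\text{for non-final }\tau; \label{ax:step}\\
&\exists x\,C_{\tup{q_0,0,0}}(x)\con\exists x\,C_{\tup{\ast,0,0}}(x).
  \label{ax:start}
\end{align}
If a non-final $\tau$ has no $\Rightarrow$-successor, \eqref{ax:step} is read
as $\forall x\,\neg C_\tau(x)$. This is the case when $q=q_{\mathrm{rej}}$. An
individual of colour $\tup{c,j}$ is a \emph{$c$-threshold with label $j$}, and
an individual of a walker colour is a \emph{walker}.

\begin{lemma}
\label{lem:accept}
If $M$ accepts, then $\chi_M$ is true in a finite set structure in which
$X=\{0,\dots,N+1\}^2$ for some $N$, every extension is a product of two
non-empty intervals, every individual has exactly one colour, and no threshold
has the same extension as another individual.
\end{lemma}

\begin{proof}
Let $N$ be greater than all counter values in the run of $M$. Put
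$\ell'(n)=\ell(n)$ for $n<N$, and $\ell'(N)=4$. For $c\in\{1,2\}$ and
$n\leqslant N$, take an individual $a_{c,n}$ of colour $\tup{c,\ell'(n)}$ with
\[
[a_{c,n}]=\{\tup{k_1,k_2}\in X:k_c>n\}.
\]
For each triple $\tup{q,n_1,n_2}$ that is either a configuration in the run or
of the form $\tup{\ast,n,n}$ with $n\leqslant N$, take an individual of colour
$\tup{q,\ell'(n_1),\ell'(n_2)}$ with extension
$\{n_1,n_1+1\}\times\{n_2,n_2+1\}$.

Sentences \eqref{ax:excl}--\eqref{ax:zero} and \eqref{ax:start} clearly hold.
The walker for $\tup{q,n_1,n_2}$ straddles $a_{c,n}$ exactly when $n=n_c$,
which gives \eqref{ax:some} and \eqref{ax:only}. Walkers whose corresponding
counter values differ by at most $1$ have a common point, which
gives~\eqref{ax:step}. Finally, the extensions of thresholds are pairwise
distinct, and each has a side with $N+2\geqslant3$ points, unlike the
extension of a walker.
\end{proof}

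\begin{lemma}
\label{lem:reject}
If $M$ rejects, then $\chi_M$ is false in every set structure.
\end{lemma}

\begin{proof}
Suppose that $M$ rejects and that $\chi_M$ is true in a set structure. Let
$c\in\{1,2\}$. By \eqref{ax:lin}, we can order the $c$-thresholds linearly,
breaking ties arbitrarily, so that $a\prec b$ implies $[a]\supseteq[b]$. A
\emph{block} is a maximal $\prec$-convex set of $c$-thresholds with a common
label. The blocks partition the $c$-thresholds and are linearly ordered. By
\eqref{ax:start} and \eqref{ax:some}, there are $c$-thresholds with label $0$.
By \eqref{ax:zero}, they form the first block, which we denote by $B_c^0$. If
$B_c^n$ is defined and has an immediate successor among the blocks, we denote
that successor by $B_c^{n+1}$.

For a walker $u$ of colour $\tup{q,j_1,j_2}$, let $K_c(u)$ be the set of
$c$-thresholds that $u$ straddles. By \eqref{ax:some} and \eqref{ax:only}, this
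set is non-empty and all its members have label $j_c$. Say that $u$ \emph{meets}
$v$ if $[u]\cap[v]\neq\varnothing$.

\begin{sublemma}
If a walker $u$ meets a walker $v$, then $K_c(u)\cup K_c(v)$ is convex.
\end{sublemma}

\begin{proof}
Let $a\prec b\prec a'$, with $a,a'\in K_c(u)\cup K_c(v)$. The set $[u]\cup[v]$
has a point outside $[a]$, and hence outside $[b]$. It also has a point in
$[a']$, and hence in $[b]$. If neither $u$ nor $v$ straddled $b$, then $[u]$
and $[v]$, having a common point, would be both included in $[b]$ or both
disjoint from it. So one of them straddles $b$.
\end{proof}

Taking $u=v$, we see that $K_c(u)$ lies in a single block, $B_c(u)$, whose
label is $j_c$. The sublemma also shows that, if $u$ meets $v$ and
$B_c(u)\neq B_c(v)$, then no threshold lies between these two blocks.
Therefore,
\begin{equation}
\tag{$\dagger$}
\text{if $u$ meets $v$ and $B_c(u)=B_c^n$, then $B_c(v)=B_c^{n'}$ with
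$|n'-n|\leqslant1$.}
\end{equation}

We first determine the labels of the blocks $B_c^n$. By \eqref{ax:start} and
\eqref{ax:step}, there is a sequence $u_0,u_1,\dots$ of walkers, each meeting
the next, and there is $N\in\{1,2,\dots\}\cup\{\infty\}$, with the following
properties: $u_n$ has colour $\tup{\ast,\ell(n),\ell(n)}$ for $n<N$, and, if
$N$ is finite, the sequence ends with a walker $u_N$ of colour
$\tup{\ast,4,4}$. We claim that $B_c(u_n)=B_c^n$ for all members of the
sequence. This holds for $n=0$. The label of $B_c(u_{n+1})$ differs from
$\ell(n)$ and, if $n>0$, from $\ell(n-1)$. So, by the inductive hypothesis,
this block is neither $B_c^n$ nor $B_c^{n-1}$, and by~($\dagger$) it is
$B_c^{n+1}$. Thus $B_c^n$ has label $\ell(n)$ for $n<N$, and $B_c^N$ has label
$4$ if $N$ is finite.

Say that a walker $u$ \emph{represents} a configuration $\tup{q,n_1,n_2}$ if
it has colour $\tup{q,\ell(n_1),\ell(n_2)}$ and, for both values of $c$, we
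have $n_c<N$ and $B_c(u)=B_c^{n_c}$. By \eqref{ax:start}, the initial
configuration is represented. Suppose that $u$, of colour $\tau$, represents
$\tup{q,n_1,n_2}$, and that the next configuration is
$\tup{q',n_1+d_1,n_2+d_2}$. By \eqref{ax:step}, $u$ meets a walker $v$ of some
colour $\tau'$ with $\tau\Rightarrow\tau'$. Since $\ell(n)=0$ only for $n=0$,
the colour $\tau$ determines $q'$, $d_1$, and $d_2$. Hence
\[
\tau'=\tup{q',j_1',j_2'},\quad\text{where } j_c'\neq4
\text{ and } j_c'\equiv n_c+d_c \pmod 3 .
\]
By ($\dagger$), $B_c(v)=B_c^{n_c'}$ with $|n_c'-n_c|\leqslant1$. The label
$j_c'$ of this block is not $4$, so $n_c'<N$ and $j_c'=\ell(n_c')$. The numbers
$n_c'$ and $n_c+d_c$ are thus congruent modulo $3$. Both belong to
$\{n_c-1,n_c,n_c+1\}$, so they are equal, and $v$ represents the next
configuration.

It follows that the last configuration of the run is represented. Its state is
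$q_{\mathrm{rej}}$, which contradicts~\eqref{ax:step}.
\end{proof}

We next eliminate the monadic letters. Following an idea
of~\cite{Ryb25a}, we code them by auxiliary individuals rather than by
auxiliary frames. List the monadic letters of $\chi_M$ as $C_1,\dots,C_m$ and
define
\begin{align*}
H_1(x) &= x\inc x,\\
H_{r+1}(x) &= \exists y\,\bigl(y\inc x\con\neg(x\inc y)\con H_r(y)\bigr),\\
\gamma_i(x) &= H_{m+2}(x)\con\exists y\,\bigl(H_{i+1}(y)\con\neg H_{i+2}(y)
               \con y\str x\bigr).
\end{align*}
In a finite set structure, the \emph{height} of $a$ is the largest number of
terms in a strictly increasing chain of extensions ending with $[a]$. The
formula $H_r(x)$ says that $x$ has height at least $r$. Let $\chi_M^\circ$ be
the result of substituting $\gamma_i$ for $C_i$ in $\chi_M$, for every $i$. It
contains only the letters $\inc$ and $\dsj$ and only the variables $x$ and $y$.

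\begin{lemma}
\label{lem:pure}
If $M$ rejects, then $\chi_M^\circ$ is false in every set structure. If $M$
accepts, then $\chi_M^\circ$ is true in a set structure in which $A$ and $X$
are finite, $|X|\geqslant2$, no extension is empty, and every singleton subset
of $X$ is an extension.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:reject}, on interpreting $C_i$ by
$\gamma_i$.

For the second, start with the structure of Lemma~\ref{lem:accept}, and call
its individuals \emph{old}. Add new points $\tup{a,r}$, for $a\in A$ and
$0\leqslant r\leqslant m+1$. Give each old individual $b$ the extension
\[
[b]'=[b]\;\cup\;\{\tup{b,r}:1\leqslant r\leqslant m+1\}\;\cup\;
\{\tup{a,r}:[a]\subsetneq[b],\ 0\leqslant r\leqslant m+1\}.
\]
Then add the following sets as \emph{new} individuals, each being its own
extension:
\begin{itemize}
\item all singletons of points, old or new;
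\item the sets $s_{a,r}=\{a\}\times\{1,\dots,r\}$, for $a\in A$ and
$1\leqslant r\leqslant m+1$;
\item the sets $t_a=\{a\}\times\{0,\dots,i\}$, for $a\in A$, where $C_i$ is the
letter true of $a$.
\end{itemize}

Let $a$ and $b$ be distinct old individuals. If a new point $\tup{e,r}$ lies in
$[a]'\cap[b]'$, then $[a]\cap[b]$ includes the non-empty set $[e]$. So
disjointness of old individuals is unchanged. Also, $[a]'\subseteq[b]'$ if, and
only if, $[a]\subsetneq[b]$; for the ``only if'' part, consider $\tup{a,1}$. So
inclusion changes only between individuals that had equal extensions, and these
are walkers. The sentence $\chi_M$ never tests inclusion between two walkers,
and its quantifiers are restricted to coloured individuals. It therefore
remains true if the old individuals keep their colours and the new ones have
none.

It remains to show that $\gamma_i$ defines this interpretation of $C_i$. As no
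extension is empty, the height of an individual is at most the size of its
extension. The new individuals have at most $m+2$ points, and only the sets
$t_a$ with $m+2$ points could have height $m+2$. But $t_a$ has $i+1\leqslant m+1$
points, where $C_i$ is true of $a$. Thus every new individual has height at
most $m+1$. The chain $s_{a,1}\subsetneq\dots\subsetneq s_{a,i}\subsetneq t_a$
shows that the height of $t_a$ is exactly $i+1$. The chain
$s_{b,1}\subsetneq\dots\subsetneq s_{b,m+1}\subsetneq[b]'$ shows that every old
$b$ has height at least $m+2$. So $\gamma_i(x)$ says that $x$ is old and is
straddled by a new individual of height $i+1$.

An old individual $b$ is straddled by no singleton and by no $s_{a,r}$. It is
straddled by $t_a$ exactly when $[b]'$ contains $\tup{a,1}$ but not
$\tup{a,0}$, that is, when $a=b$. Hence $\gamma_i$ is true precisely of the old
individuals satisfying $C_i$.
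\end{proof}

\subsection{Logics of unbounded branching}

To deal with Kripke incomplete logics, we need the following observation. For a
sentence $\vp$ and a finite non-empty set $A$, let $\vp^A$ be the propositional
formula obtained by expanding the quantifiers into conjunctions and
disjunctions over $A$ and regarding the atoms $P(a_1,\dots,a_r)$ as
propositional variables.

\begin{lemma}
\label{lem:expansion}
If $\vp\in\QL\oplus\barcan$, then $\vp^A\in\Lambda$.
\end{lemma}

\begin{proof}
Every member of $\QL\oplus\barcan$ is derivable, by modus ponens,
generalization, and necessitation, from substitution instances of $\barcan$ and
of members of \lgc{QCl} and $\Lambda$. Replace the free variables of such an
instance by any elements of $A$. Its expansion is then, respectively, a theorem
of \lgc{K}, an instance of a tautology, or an instance of a member of
$\Lambda$. The three rules preserve the property that all such expansions
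belong to $\Lambda$.
\end{proof}

\begin{theorem}
\label{thm:modal}
Let $L$ be a logic such that either
\begin{enumerate}
\item[(i)] $\lgc{QK}\subseteq L\subseteq\ML_c(\cC)$, for a class $\cC$ of frames
of unbounded branching, or
\item[(ii)] $\lgc{QK}\subseteq L\subseteq\QL\oplus\barcan$, for a normal
propositional logic $\Lambda$ containing no $\alt_n$.
\end{enumerate}
Then $L$ is undecidable for sentences of modal depth one with two individual
variables and one monadic predicate letter.
\end{theorem}

\begin{proof}
We simulate binary letters in the manner of Kripke~\cite{Kripke62}. Let $\mu_M$
be obtained from $\chi_M^\circ$ by substituting
\[
\Box\bigl(P(x)\imp P(y)\bigr)\ \text{ for }\ x\inc y,\qquad
\Box\neg\bigl(P(x)\con P(y)\bigr)\ \text{ for }\ x\dsj y .
\]
This sentence has the required form. By recursive inseparability, it suffices
to show that $\neg\mu_M\in L$ if $M$ rejects, and that $\neg\mu_M\notin L$ if
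$M$ accepts.

At any world $w$ of any model, the two substituted formulas define a set
structure on $D(w)$, with $X=R(w)$ and $[a]=\{v\in R(w):v\models P[a]\}$. If
$M$ rejects, Lemma~\ref{lem:pure} therefore gives
$\neg\mu_M\in\lgc{QK}\subseteq L$.

Suppose that $M$ accepts, and take the structure of Lemma~\ref{lem:pure}, with
domain $A$ and $X=\{1,\dots,n\}$. Suppose we have a frame $\tup{W,R}$, a world
$w$, and a map $g\colon W\to X$ with $g(R(w))=X$. Define a model with constant
domain $A$ by
\[
v\models P[a]\iff g(v)\in[a].
\]
At $w$, the two substituted formulas define the given relations $\inc$ and
$\dsj$. Hence $w\models\mu_M$.

In case (i), some frame in $\cC$ has a world $w$ with $|R(w)|\geqslant n$. So a
suitable $g$ exists, and $\neg\mu_M\notin L$.

In case (ii), take the canonical model of $\Lambda$ and a world $w$ refuting
$\alt_n$. The formulas $\eta_i=p_0\con\dots\con p_{i-1}\con\neg p_i$, for
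$1\leqslant i\leqslant n$, are pairwise incompatible, and each is true
somewhere in $R(w)$. Put $g(v)=i$ if $\eta_i$ is true at $v$, and $g(v)=1$ if
none of them is. Each set $\{v:g(v)\in[a]\}$ is defined by a propositional
formula. Substituting these formulas for the variables $P(a)$ in $(\mu_M)^A$,
we obtain a formula true at $w$. Hence $(\neg\mu_M)^A\notin\Lambda$, and
$\neg\mu_M\notin L$ by Lemma~\ref{lem:expansion}.
\end{proof}

Theorem~\ref{thm:modal} contains the theorems of~\cite{RS19} on sublogics of
\lgc{QGL}, \lgc{QGrz}, and \lgc{QKTB}. It also refutes the conjecture made
there about \lgc{QS5}.

\begin{corollary}
The logics \lgc{QS5}, \lgc{QK45}, \lgc{QKD45}, \lgc{QK4.3}, \lgc{QS4.3},
\lgc{QGL.3}, \lgc{QGrz.3}, and $\lgc{QK}\oplus\Box\Box\bot$, with or without
$\barcan$, are undecidable for sentences of modal depth one with two individual
variables and one monadic predicate letter.
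\end{corollary}

\begin{remark}
The class $\cC$ may consist of finite frames, and the models built in the proof
have finite domains. So the result also holds, for example, for the logic of
finite \lgc{S5}-frames, with arbitrary or with finite domains.
\end{remark}

\subsection{Logics of bounded branching}

We now show that the hypothesis on branching cannot be weakened. Rybakov and
Shkatov~\cite{RS23b} proved that the monadic fragment of
$\lgc{QK}\oplus\alt_n$ is decidable. We adapt the underlying idea, that only
boundedly many worlds matter to a formula, to the extensions of this logic. The
first step is a standard selection argument.

\begin{lemma}
\label{lem:thin}
Every logic $L$ containing $\alt_n$ is the set of formulas true in a model
where $|R(w)|\leqslant n$ for all $w$. If $L=\QL\oplus\barcan$, this model can
be taken to have a constant domain.
\end{lemma}

\begin{proof}
Start with the canonical model of $L$. Call two worlds in $R(w)$ equivalent if
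they agree on all formulas with parameters from $D(w)$. Suppose that
$v_0,\dots,v_n\in R(w)$ are pairwise inequivalent. Then there are such formulas
$\theta_0,\dots,\theta_n$ with $\theta_i$ false at $v_i$ and true at every other
$v_j$. Substituting $\theta_i$ for $p_i$ refutes $\alt_n$ at $w$, which is
impossible. So there are at most $n$ equivalence classes. For every $w$, keep
in $R(w)$ just one world from each class. By induction on formulas, this does
not change the truth relation.
\end{proof}

\begin{theorem}
\label{thm:modal-dichotomy}
Let $L$ be any of the logics $\ML(\cC)$, $\ML_c(\cC)$, $\QL$, and
$\QL\oplus\barcan$. Then $L$ is decidable for sentences of modal depth at most
one with two individual variables and one monadic predicate letter if, and only
if, $\alt_n\in L$ for some $n$. The same holds for every other fixed bound
$d\geqslant1$ on modal depth.
\end{theorem}

\begin{proof}
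If $L$ contains no $\alt_n$, then Theorem~\ref{thm:modal} applies.

Otherwise, take the model of Lemma~\ref{lem:thin} and a world $w$ in it.
Unravel the model from $w$ into a tree and cut the tree at depth $d$. Identify
two individuals if they belong to the domains of the same nodes and satisfy $P$
at the same nodes. The root of the resulting model agrees with $w$ on all
sentences of modal depth at most $d$ in the letter $P$. The numbers of its
worlds and individuals are bounded in terms of $n$ and $d$. So, as $w$ varies,
only finitely many finite models arise, up to isomorphism. A sentence of the
given form belongs to $L$ if, and only if, it is true at the root of each of
them.
\end{proof}

In the presence of $\barcan$, the bound on modal depth can be dropped, provided
the propositional logic is itself decidable.

\begin{theorem}
\label{thm:bf}
Let $\Lambda$ be a decidable normal propositional logic. Then
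$\QL\oplus\barcan$ is decidable with two individual variables and one monadic
predicate letter if, and only if, $\alt_n\in\Lambda$ for some $n$. In that
case, its whole monadic fragment is decidable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:modal}, we need only consider the case $\alt_n\in\Lambda$.
Let $\vp$ be a sentence of modal depth $d$ with $k$ letters, all monadic. Let
$A$ be a set of size $2^{k(1+n+\dots+n^d)}$. We claim that
$\vp\in\QL\oplus\barcan$ if, and only if, $\vp^A\in\Lambda$.

One direction is Lemma~\ref{lem:expansion}. For the other, let $\vp$ be false
at a world $w$ of the constant domain model of Lemma~\ref{lem:thin}. At most
$1+n+\dots+n^d$ worlds can be reached from $w$ in at most $d$ steps.
Individuals that agree on the $k$ letters at all these worlds are
interchangeable in evaluating $\vp$ at $w$. They fall into at most $|A|$
classes, so there is a family $(e_a)_{a\in A}$ of individuals meeting every
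class. Replacing each variable $P(a)$ in $\vp^A$ by $P[e_a]$, we obtain an
instance of $\vp^A$ false at $w$. All instances of members of $\Lambda$ are
true in the model, so $\vp^A\notin\Lambda$.
\end{proof}

\section{Superintuitionistic logics}
\label{sec:int}

We now apply the sentences of Section~\ref{sec:sets} to extensions of the
quantified intuitionistic logic \lgc{QInt}.

\subsection{Syntax and semantics}

Formulas are built using $\bot$, $\con$, $\dis$, $\imp$, $\exists$, and
$\forall$. As usual, $\vp\leftrightarrow\psi$ abbreviates
$(\vp\imp\psi)\con(\psi\imp\vp)$. A formula is \emph{positive} if it does not
contain $\bot$.

In this section, frames are partial orders, and $R(w)$ is called the
\emph{cone} of $w$. Models are as before, with the added requirement that
$I(w,P)\subseteq I(v,P)$ whenever $wRv$. Atoms, $\bot$, $\con$, $\dis$, and
$\exists$ are evaluated at a world classically, while
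\begin{itemize}
\item $w\models(\vp\imp\psi)[\bar a]$ if, for all $v\in R(w)$,
$v\models\vp[\bar a]$ implies $v\models\psi[\bar a]$;
\item $w\models(\forall x\,\vp)[\bar a]$ if $v\models\vp[b,\bar a]$ for all
$v\in R(w)$ and $b\in D(v)$.
\end{itemize}
A formula true at $w$ is true throughout $R(w)$.

We write $\IL(\cC)$ for the set of formulas true in all models based on frames
in $\cC$, and $\IL_c(\cC)$ for its constant domain analogue. The logic
\lgc{QInt} is $\IL(\cC)$ for the class of all frames. For a propositional
superintuitionistic logic $\Lambda$, the logic $\QL$ is the closure of
$\lgc{QInt}\cup\Lambda$ under substitution, modus ponens, and generalization.
If $\cC$ validates $\Lambda$, then $\QL\subseteq\IL(\cC)$; see~\cite{GShS}. The
logic $\Lambda$ is \emph{tabular} if it is the logic of a finite frame.

A class $\cC$ has \emph{unbounded width} if the cones of its frames contain
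arbitrarily large finite antichains. It has \emph{unbounded depth} if they
contain arbitrarily long finite chains. It has \emph{bounded cones} if there is
a finite bound on their sizes.

\subsection{Undecidability results}

We begin by reproducing classical reasoning at a world. As in~\cite{RS19}, a
positive formula takes the place of $\bot$.

Let $\vp$ be a classical sentence, written in negation normal form. Suppose we
are given a positive sentence $\sigma$ and a substitution of positive formulas
for the letters of $\vp$, sending each atom $\alpha$ to $\hat\alpha$. Let
$\vp^\sigma$ be obtained from $\vp$ by replacing each unnegated atom $\alpha$
by $\hat\alpha\dis\sigma$, and each negated atom $\neg\alpha$ by
$\hat\alpha\imp\sigma$. For a world $w$ of a model, let $\mathfrak{A}_w$ be the
classical structure on $D(w)$ in which $\alpha$ is true of $\bar a$ exactly when
$w\models\hat\alpha[\bar a]$.

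\begin{lemma}
\label{lem:transfer}
Suppose that $w\not\models\sigma$.
\begin{enumerate}
\item[(a)] If $w\models\vp^\sigma$, then $\mathfrak{A}_w\models\vp$.
\item[(b)] If $\mathfrak{A}_w\models\vp$, and $\mathfrak{A}_v=\mathfrak{A}_w$ for
every $v\in R(w)$ with $v\not\models\sigma$, then $w\models\vp^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction, for formulas with parameters from $D(w)$.

For (a), the case of literals holds because $w\not\models\sigma$ and $wRw$. The
clauses for $\con$, $\dis$, and $\exists$ are classical, and the clause for
$\forall$ implies the classical one.

For (b), let $Z=\{v\in R(w):v\not\models\sigma\}$. At a world where $\sigma$ is
true, every formula $\psi^\sigma$ is true of all individuals. We show that
$\mathfrak{A}_w\models\psi[\bar a]$ implies $v\models\psi^\sigma[\bar a]$ for all
$v\in Z$. This is immediate for atoms, $\con$, $\dis$, and $\exists$. If
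$\mathfrak{A}_w\models\neg\alpha[\bar a]$, then $\hat\alpha[\bar a]$ is false
throughout $Z$, so $\hat\alpha[\bar a]\imp\sigma$ is true throughout $R(w)$. For
$\forall$, note that every world in $R(w)$ either satisfies $\sigma$, or belongs
to $Z$ and has domain $D(w)$.
\end{proof}

We apply this lemma first to wide frames and then to deep ones.

\begin{lemma}
\label{lem:wide}
From $M$ one can compute a positive sentence $\omega_M$, with two individual
variables and one monadic letter, such that $\omega_M\in\lgc{QInt}$ if $M$
rejects, and $\omega_M\notin\IL_c(\cC)$ if $M$ accepts and $\cC$ has unbounded
width.
\end{lemma}

\begin{proof}
Let $f=\forall x\,P(x)$ and $\sigma=\exists x\,(P(x)\imp f)$. Substitute
\[
P(x)\imp P(y)\ \text{ for }\ x\inc y,\qquad
P(x)\con P(y)\imp f\ \text{ for }\ x\dsj y,
\]
and put $\omega_M=(\chi_M^\circ)^\sigma\imp\sigma$.

For any world $w$ of any model, $\mathfrak{A}_w$ is a set structure, with
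\[
X=\{v\in R(w):v\not\models f\},\qquad [a]=\{v\in X:v\models P[a]\}.
\]
Indeed, a world satisfying $f$ satisfies the consequents of both substituted
implications. If $M$ rejects, Lemmas~\ref{lem:pure} and~\ref{lem:transfer}(a)
now show that $\sigma$ is true wherever $(\chi_M^\circ)^\sigma$ is. So
$\omega_M\in\lgc{QInt}$.

Suppose that $M$ accepts, and take the structure of Lemma~\ref{lem:pure}, with
domain $A$ and $X=\{1,\dots,n\}$. Choose a frame in $\cC$ with an antichain
$w_1,\dots,w_n$ in some cone $R(w)$. Put $S(v)=\{i\in X:vRw_i\}$. Then
$S(w)=X$ and $S(w_i)=\{i\}$, and $vRv'$ implies $S(v)\supseteq S(v')$. So we
obtain a model with constant domain $A$ by putting
\[
v\models P[a]\iff S(v)\subseteq[a].
\]
Two different singletons are extensions, so $v\models f$ exactly when
$S(v)=\varnothing$. Next,
\begin{align*}
v\models P[a]\imp P[b] &\iff S(v)\cap[a]\subseteq[b],\\
v\models P[a]\con P[b]\imp f &\iff S(v)\cap[a]\cap[b]=\varnothing .
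\end{align*}
From left to right, use the worlds $w_i$ with $i\in S(v)$. From right to left,
use the inclusion $S(v')\subseteq S(v)$ for $v'\in R(v)$.

In particular, $v\models\sigma$ exactly when some extension is disjoint from
$S(v)$. All singletons are extensions and the empty set is not, so this happens
exactly when $S(v)\neq X$. Hence $w\not\models\sigma$, and $\mathfrak{A}_v$ is
the given set structure at every $v$ with $v\not\models\sigma$. By
Lemma~\ref{lem:transfer}(b), $w\not\models\omega_M$.
\end{proof}

On a linear frame, the truth sets of the atoms $P[a]$ form a chain, so this
argument is not available. Instead, we use the fact that the extensions in
Lemma~\ref{lem:accept} are rectangles. A rectangle is given by four numbers. We
store these numbers, and the colours, as the moments at which auxiliary
individuals enter the domain.

\begin{lemma}
\label{lem:deep}
From $M$ one can compute a positive sentence $\delta_M$, with two individual
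variables and one monadic letter, such that $\delta_M\in\lgc{QInt}$ if $M$
rejects, and $\delta_M\notin\IL(\cC)$ if $M$ accepts and $\cC$ has unbounded
depth.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be the monadic letters of $\chi_M$, and let $k=m+4$. Put
$\sigma=\exists x\,P(x)$ and
\begin{align*}
G_0(x) &= P(x),\\
G_{i+1}(x) &= \forall y\,\bigl(P(y)\dis(P(y)\imp G_i(x))\bigr),\\
F_i(x) &= \exists y\,\bigl(P(y)\leftrightarrow G_i(x)\bigr).
\end{align*}
The recursion for $G_i$ is borrowed from the usual predicate axioms of bounded
depth~\cite{GShS}. For $C_i(x)$, substitute $\sigma\imp F_{4+i}(x)$. For
$x\dsj y$, substitute
\[
\Delta(x,y)=\bigvee_{c=1,2}\bigl(F_c(x)\con F_c(y)\imp
F_{c+2}(x)\dis F_{c+2}(y)\bigr).
\]
For $x\inc y$, substitute
\[
\Delta(x,x)\dis\bigwedge_{c=1,2}\Bigl(\bigl(F_c(x)\imp F_{c+2}(x)\dis F_c(y)\bigr)
\con\bigl(F_c(x)\con F_{c+2}(y)\imp F_{c+2}(x)\bigr)\Bigr).
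\]
Put $\delta_M=(\chi_M)^\sigma\imp\sigma$.

For a world $w$ of any model and $a\in D(w)$, let
\[
[a]_c=\{v\in R(w):v\models F_c[a]\text{ and }v\not\models F_{c+2}[a]\}.
\]
At $w$, the $c$th disjunct of $\Delta[a,b]$ says that
$[a]_c\cap[b]_c=\varnothing$. The $c$th conjunct in the formula for $a\inc b$
says that $[a]_c\subseteq[b]_c$. Two products are disjoint exactly when some
pair of corresponding factors is. One product is included in another exactly
when it is empty or both its factors are included in the corresponding ones.
So $\mathfrak{A}_w$ is a set structure, with extensions $[a]_1\times[a]_2$. If
$M$ rejects, Lemmas~\ref{lem:reject} and~\ref{lem:transfer}(a) give
$\delta_M\in\lgc{QInt}$.

Suppose that $M$ accepts. Let $a_1,\dots,a_p$ be the individuals of the
structure of Lemma~\ref{lem:accept}, and let $h=N+3$. For an individual $a$ with
extension $\{l_1,\dots,r_1\}\times\{l_2,\dots,r_2\}$, define
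$\nu_1(a),\dots,\nu_k(a)\in\{1,\dots,h\}$ by
\[
\nu_c(a)=l_c+1,\qquad \nu_{c+2}(a)=r_c+2,\qquad
\nu_{4+i}(a)=\begin{cases}1,&\text{if $C_i$ is true of $a$},\\
2,&\text{otherwise},\end{cases}
\]
where $c\in\{1,2\}$ and $1\leqslant i\leqslant m$.

We build a model on the chain $\{0,\dots,T\}$, where $T=h+p(k+1)$. Each
individual $b$ is given numbers $\beta(b)\leqslant\pi(b)$, and
\[
D(t)=\{b:\beta(b)\leqslant t\},\qquad I(t,P)=\{b:\pi(b)\leqslant t\}.
\]
The individuals are as follows, where $1\leqslant e\leqslant p$ and
$1\leqslant i\leqslant k$:
\[
\begin{array}{c|c|c}
\text{individual} & \beta & \pi\\ \hline
a_e & 0 & h+e(k+1)\\
b_{e,i} & \nu_i(a_e) & h+e(k+1)-i\\
z & 1 & 1
\end{array}
\]
The function $\pi$ is injective, and all individuals belong to $D(h)$. The
sentence $\sigma$ is false at $0$ and true at every other world.

\begin{sublemma}
For $1\leqslant i\leqslant k$, we have $t\models F_i[a_e]$ if, and only if,
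$t\geqslant\nu_i(a_e)$.
\end{sublemma}

\begin{proof}
We first show, by induction on $i\leqslant k$, that
\[
t\models G_i[a_e]\iff t\geqslant\pi(a_e)-i.
\]
This is clear for $i=0$. Let $i<k$ and $r=\pi(a_e)-i$. By the inductive
hypothesis, $G_{i+1}[a_e]$ fails at $t$ exactly when $t'<\pi(b)<r$ for some
$t'\geqslant t$ and $b\in D(t')$. This condition implies $t\leqslant r-2$.
Conversely, if $t\leqslant r-2$, take $t'=r-2$ and $b=b_{e,i+1}$. Then
$\pi(b)=r-1>h$, so $t'\geqslant h$ and $b\in D(t')$. This completes the
induction.

Now let $1\leqslant i\leqslant k$ and $r=\pi(a_e)-i$, so that $r>h$. For
$b\in D(t)$, the formula $P[b]\leftrightarrow G_i[a_e]$ is true at $t$ exactly
when $\pi(b)=r$ or $t\geqslant\max\{\pi(b),r\}$. If $t\geqslant\nu_i(a_e)$, then
$b_{e,i}$ is therefore a witness for $F_i[a_e]$. If $t<\nu_i(a_e)$, then $t<r$.
So $b_{e,i}$ is the only possible witness, and it is not in $D(t)$.
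\end{proof}

We have $D(0)=\{a_1,\dots,a_p\}$. By the sublemma, at world $0$ the set $[a]_c$
is $\{l_c+1,\dots,r_c+1\}$, and $\sigma\imp F_{4+i}[a]$ holds exactly when $C_i$
is true of $a$. Shifting all rectangles by $\tup{1,1}$ preserves inclusion and
disjointness, so $\mathfrak{A}_0$ is the structure of Lemma~\ref{lem:accept}. By
Lemma~\ref{lem:transfer}(b), $\delta_M$ is false at $0$.

Finally, choose a frame in $\cC$ with a strictly increasing chain
$w_0,\dots,w_T$. Let $g(v)$ be the least $t$ with $vRw_t$, or $T$ if there is no
such $t$. Then $g(w_t)=t$, and $g$ maps every cone $R(v)$ onto
$\{g(v),\dots,T\}$. Give $v$ the domain and the interpretation of $g(v)$. By
induction on formulas, $v$ and $g(v)$ satisfy the same formulas. Hence
$w_0\not\models\delta_M$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}
\label{thm:int}
Let $\cC$ be a class of frames.
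\begin{enumerate}
\item[(i)] If $\cC$ does not have bounded cones, then every logic $L$ with
$\lgc{QInt}\subseteq L\subseteq\IL(\cC)$ is undecidable for positive sentences
with two individual variables and one monadic predicate letter.
\item[(ii)] If $\cC$ has bounded cones, then the monadic fragments of
$\IL(\cC)$ and $\IL_c(\cC)$ are decidable.
\end{enumerate}
Thus $\IL(\cC)$ is decidable with two individual variables and one monadic
predicate letter if, and only if, $\cC$ has bounded cones.
\end{theorem}

\begin{proof}
(i) A partial order whose chains and antichains have at most $n$ elements has
at most $n^2$ elements. So $\cC$ has unbounded width or unbounded depth. By
Lemma~\ref{lem:wide} or Lemma~\ref{lem:deep}, a decision procedure for the
fragment would separate rejecting machines from accepting ones.

(ii) This is known (see~\cite{RS23b}), and we recall the argument. A formula is
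valid in $\cC$ exactly when it is valid in all the cones, and there are finitely
many of these up to isomorphism. For a finite frame, introduce a classical
monadic letter for each of the sets $D(w)$ and $I(w,P)$. The conditions on
models and the truth clauses then express the validity of a monadic sentence in
the frame as the validity of a classical monadic sentence, which is decidable.
\end{proof}

\begin{corollary}
\label{cor:tabular}
Let $\Lambda$ be a consistent non-tabular propositional superintuitionistic
logic. Then $\QL$ is undecidable for positive sentences with two individual
variables and one monadic predicate letter. In particular, this holds for
\lgc{QLC}.
\end{corollary}

\begin{proof}
Every such $\Lambda$ is contained in one of the three pretabular
superintuitionistic logics, and each of these has arbitrarily large finite
rooted frames~\cite{Maksimova72,ChZ}. Apply Theorem~\ref{thm:int}(i) to the
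class of those frames.
\end{proof}

\subsection{Constant domains}

Lemma~\ref{lem:wide} uses only constant domains. In Lemma~\ref{lem:deep},
expanding domains can be traded for a second letter.

\begin{theorem}
\label{thm:cd}
Let $L$ be a logic with $\lgc{QInt}\subseteq L\subseteq\IL_c(\cC)$, where $\cC$
does not have bounded cones. Then $L$ is undecidable for positive sentences with
two individual variables and two monadic predicate letters. If $\cC$ has
unbounded width, one letter suffices.
\end{theorem}

\begin{proof}
For unbounded width, use Lemma~\ref{lem:wide}. Otherwise, $\cC$ has unbounded
depth. Let $E$ be a new monadic letter, let $\delta_M^E$ be $\delta_M$ with all
quantifiers relativized to $E$, and put
$\delta_M'=\exists x\,E(x)\imp\delta_M^E$.

Suppose that $w\models\exists x\,E(x)$ and $w\not\models\delta_M^E$ in some
model. Taking the sets $I(v,E)$ as domains on $R(w)$, we obtain a model
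refuting $\delta_M$. So $\delta_M'\in\lgc{QInt}$ if $M$ rejects. Conversely,
given a model refuting $\delta_M$, take the union of its domains as a constant
domain and put $I(v,E)=D(v)$. This refutes $\delta_M'$ on the same frame. So
$\delta_M'\notin\IL_c(\cC)$ if $M$ accepts.
\end{proof}

The second letter cannot always be removed.

\begin{theorem}
\label{thm:cd-linear}
Let $\cC$ be the class of all linear frames. Then $\IL_c(\cC)$ is decidable with
one monadic predicate letter and any number of individual variables.
\end{theorem}

\begin{proof}
A linear order $\tup{Z,<}$, partitioned into non-empty sets $W$ and $A$, gives a
model on $\tup{W,\leqslant}$ with constant domain $A$, in which $w\models P[a]$
exactly when $a<w$. Every constant domain model for $P$ on a linear frame arises
in this way. To see this, insert each individual above the worlds where it does
not satisfy $P$ and below those where it does, and order arbitrarily the
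individuals inserted at the same place.

The truth clauses therefore reduce the fragment to the first-order theory of
linear orders with one monadic predicate. That theory is decidable, by the
L\"owenheim--Skolem theorem and Rabin's theorem that the monadic second-order
theory of countable linear orders is decidable~\cite{Rabin69}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

For the standard modal logics, the language of Theorem~\ref{thm:modal} cannot be
reduced further. Sentences of modal depth zero belong to classical monadic
logic, and the one-variable fragments of logics such as \lgc{QK}, \lgc{QS4}, and
\lgc{QS5} are decidable~\cite{WZ01}. By Theorems~\ref{thm:modal-dichotomy}
and~\ref{thm:int}, the ranges of frame classes in our undecidability results are
also the largest possible: for bounded modal depth in the modal case, and for
expanding domains in the superintuitionistic case.

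Three cases are not classified here. First, for modal logics containing some
$\alt_n$, we treat sentences of unbounded modal depth only under the hypotheses
of Theorem~\ref{thm:bf}. Second, we do not prove the converse of
Corollary~\ref{cor:tabular}. For tabular $\Lambda$, Theorem~\ref{thm:int}(ii)
applies to the logic of the frames of $\Lambda$, but applying it to $\QL$
requires Kripke completeness. Third, for superintuitionistic logics with
constant domains and one letter, there remain the classes of bounded width and
unbounded depth. Theorem~\ref{thm:cd-linear} shows that some of these have
decidable logics.

Finally, the results of~\cite{RS19} also cover the quantified counterparts of
Visser's basic and formal logics. We have not considered these logics, and
Lemma~\ref{lem:transfer} uses the reflexivity of frames.

\end{document}
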